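\documentclass[onecolumn,10pt,pra,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\T}{\mathscr{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}

\begin{document}

\title{Theory of Optimal Quantum Imaging with Undetected Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent \emph{Abstract}: In quantum imaging with undetected photons, the light that illuminates an object is discarded and the image is read from its down-conversion partner. The precision of this technique has so far been calculated for particular interferometers. Here we optimize it over all of them, allowing any number of crystals and modes, any gain, any laser seeds and any measurement on the partner beams. For a pixel of transmittance $\eta$ that is crossed once by $N$ photons, we find the exact set of asymptotically attainable amplitude and phase variances. The limiting phase variance is $\min\{1,2(1-\eta)\}/(4\eta N)$. Hence no arrangement beats shot noise in phase when $\eta\le 1/2$, and for $\eta\ge1/2$ discarding the probe costs exactly a factor of two relative to the unrestricted quantum limit. For the amplitude, and for the mean square error of the complex transmission coefficient, it costs nothing. We give arrangements that approach these limits, find the best readout at every fixed gain, and show that the phase penalty disappears when repeated passes are allowed.
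\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent Two alternatives interfere to the extent that nothing records which of them occurred. If a photon pair can be born in either of two crystals, the interference of one photon (the signal) is therefore controlled by whatever happens to its partner (the idler) \cite{ZWM}. An object in the idler beam leaves its mark on light that never met it.

Lemos \emph{et al.} turned this effect into an imaging technique \cite{Lemos}, and Lahiri, Lapkiewicz, Lemos and Zeilinger gave its theory \cite{Lahiri}. For two weakly pumped crystals they showed how the transmission coefficient of the object enters the counting rate at a camera, and they derived the magnification. High gain \cite{WM,Kolobov} and finite resolution \cite{Fuenzalida} have also been treated. The same task can be performed by an SU(1,1) interferometer \cite{Yurke}, in which both beams enter the second crystal.

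Recent work asks how precise such measurements are. Seeded and lossy versions of the two layouts were compared in Refs.~\cite{Miller,Kranias}. Houde \emph{et al.} \cite{Houde} compared three layouts for measuring absorption and found that the best one depends on gain and loss. Oglialoro \emph{et al.} \cite{Oglialoro} compared three layouts with equal gains for measuring phase. They found that the induced-coherence layout does not surpass shot noise and that the advantage of the SU(1,1) layout degrades at high gain in the presence of loss. Multiparameter limits have been obtained for the low-gain two-crystal scheme \cite{Panda,Brambila}, and the cost of discarding the idler has been evaluated for a particular polarimeter \cite{Zeja}. In each of these studies the layouts are chosen in advance. The known limits for arbitrary probes \cite{MonrasParis,Nair,Escher,Crowley,Bezerra}, on the other hand, allow the probe to be detected.

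To our knowledge, it has thus remained open which limitations belong to a layout and which belong to the principle of leaving the idler undetected. We answer this question by optimizing over all layouts. In Section~\ref{sec:elements} we recall the necessary facts about parametric networks and estimation. In Section~\ref{sec:imaging} we derive the limits and construct arrangements that approach them; the main result is Eq.~(\ref{main}). Section~\ref{sec:conclusion} summarizes the results and their scope.

\section{Elements of the Theory of Parametric Networks and of Estimation}\label{sec:elements}
\noindent Let us collect the annihilation operators of $p$ signal modes and the creation operators of $q$ idler modes in a column,
\begin{equation}
\xi=(a_1,\dots,a_p,b_1^\dag,\dots,b_q^\dag)^T,\qquad [\xi_j,\xi_k^\dag]=J_{jk},\qquad J=\mathrm{diag}(1_p,-1_q).
\end{equation}
The numbers $p$ and $q$ are finite but arbitrary. Nondegenerate crystals with undepleted classical pumps, lenses, beam splitters and free propagation all act as
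\begin{equation}\label{network}
\xi\to W\xi,\qquad WJW^\dag=J .
\end{equation}
Conversely, every such $W$ factors into passive optics, parallel two-mode squeezers and passive optics again (the Cartan decomposition of $U(p,q)$). We call $W$ a \emph{network}. Losses and apertures are included as beam splitters leading to additional modes. The inputs are coherent states, i.e., vacuum or laser seeds.

All states that occur below are then Gaussian. With $\mu=\langle\xi\rangle$ and $\delta\xi=\xi-\mu$, the moments $\langle\delta\xi_j\delta\xi_k\rangle$ vanish, and the state is fixed by $\mu$ and the nonnegative matrices
\begin{equation}
A_{jk}=\langle\delta\xi_j\,\delta\xi_k^\dag\rangle,\qquad B_{jk}=\langle\delta\xi_k^\dag\,\delta\xi_j\rangle,\qquad A-B=J .
\end{equation}

Suppose that the state depends on a parameter, and let a dot denote the derivative at a working point. A measurement with outcome probabilities $P$ has the Fisher information $F=\sum\dot P^2/P$. A locally unbiased estimate has variance at least $1/F$, and this value is reached asymptotically under repetition. We use the standard relations \cite{BC}
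\begin{equation}\label{FQ}
\frac{(\tr\dot\rho\, O)^2}{\Var O}\le F\le Q=\max_{O'}\,\big[2\tr\dot\rho\, O'-\Var O'\big].
\end{equation}
Here $O$ is any observable whose value the measurement reveals, $O'$ runs over all observables, and the quantum Fisher information $Q$ is attained by a suitable measurement.

For Gaussian states the maximizing $O'$, the symmetric logarithmic derivative, is at most quadratic in the field \cite{Gauss}. Terms of the type $\delta\xi_j\delta\xi_k$ have no first-order response and are uncorrelated with the other terms, so they can be omitted. We may thus take $O'=\delta\xi^\dag X\delta\xi+2(y^\dag\delta\xi+\text{H.c.})$ with $X$ Hermitian. Wick's theorem gives $Q=Q_1+Q_2$, where
\begin{equation}\label{Qgauss}
Q_1=4\max_y\big[2\re y^\dag\dot\mu-y^\dag(A+B)y\big],\qquad
Q_2=\max_X\big[2\tr X\dot A-\tr XAXB\big].
\end{equation}

\section{Imaging}\label{sec:imaging}
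\noindent Let us consider a thin object divided into pixels. A pixel has the transmission coefficient $\T=\sqrt\eta\,e^{i\phi}$, with $0<\eta<1$, and we write $\ell=1-\eta$. Any number of idler modes may cross it, and $N$ denotes the total mean number of photons incident on it. All these quantities may vary from pixel to pixel.

A \emph{single-pass arrangement} consists of a first network, the object, a second network (the readout), and an arbitrary measurement on signal outputs. All idler outputs are discarded. The first network may entangle different pixels in any way.

For a given pixel, $F_A$ denotes the Fisher information for $\dot\T=e^{i\phi}$ and $F_P$ that for $\dot\T=ie^{i\phi}$. Whether or not the other parameters are known,
\begin{equation}\label{CR}
\Var|\T|\ge 1/F_A,\qquad \Var\phi\ge 1/(\eta F_P).
\end{equation}
A laser beam detected directly behind the pixel yields at most $4N$ for either quantity. This is the shot-noise limit.

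\subsection{Passage of Idler Beams through the Object}\label{sec:object}
\noindent We include in $\xi$ every mode used by either network. Behind the first network $A=U_0U_0^\dag$, where $U_0$ consists of the first $p$ columns of its matrix, so that $U_0^\dag JU_0=1$. The object acts on each mode that crosses it as a beam splitter \cite{Lahiri}, $b\to\T b+\sqrt\ell\,v$, with $v$ in the vacuum state. The light removed by the object is lost.

Let $t$ be the diagonal matrix whose entries are $\T^*$ on these modes and $1$ elsewhere. Behind the object,
\begin{equation}\label{AU}
A=UU^\dag,\qquad U=tU_0,\qquad U^\dag JU=1+m,\qquad m=U_0^\dag(1-t^\dag t)U_0\ge0 .
\end{equation}
We choose the basis of input signal modes so that $m$ is diagonal, with entries $m_k$.

The matrix $W_+=U(1+m)^{-1/2}$ obeys $W_+^\dag JW_+=1$. It can therefore be completed to a network $(W_+,W_-)$, and
\begin{equation}\label{frame}
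J=W_+W_+^\dag-W_-W_-^\dag,\qquad A=W_+(1+m)W_+^\dag,\qquad B=W_+mW_+^\dag+W_-W_-^\dag .
\end{equation}
We keep $W_\pm$ fixed at the working point and define new modes by $\xi=W_+\tilde a+W_-\tilde b^\dag$. Apart from displacements, the signal modes $\tilde a_k$ are thermal with occupations $m_k$, and the idler modes $\tilde b$ are empty.

For a Hermitian $X$ put $x=W_+^\dag XW_+$ and $w=W_-^\dag XW_+$. Equation~(\ref{frame}) gives
\begin{equation}\label{var}
\tr XAXB=\tr\big[(1+m)(xmx+w^\dag w)\big].
\end{equation}
Inserting $1=(W_+W_+^\dag-W_-W_-^\dag)J$ in front of $\dot U$ in $\tr X\dot A=2\re\tr U^\dag X\dot U$, we also find
\begin{equation}\label{slope}
\tr X\dot A=\tr x\Delta+2\re\tr w^\dag\epsilon,\qquad \epsilon=-W_-^\dag J\dot U(1+m)^{1/2}.
\end{equation}
With $\Gamma=U^\dag J\dot U=-U_0^\dag t^\dag\dot t\,U_0$, the two response matrices obey
\begin{subequations}\label{response}
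\begin{align}
\Delta&=(1+m)^{-1/2}\,\Gamma\,(1+m)^{1/2}+\text{H.c.},\\
\epsilon^\dag\epsilon&=(1+m)^{1/2}\big[\Gamma^\dag(1+m)^{-1}\Gamma+U_0^\dag\dot t^\dag\dot t\,U_0\big](1+m)^{1/2}.
\end{align}
\end{subequations}
The second line uses $W_-W_-^\dag=W_+W_+^\dag-J$ and $\dot U^\dag J\dot U=-U_0^\dag\dot t^\dag\dot t\,U_0$.

\subsection{Detection System}\label{sec:detection}
\noindent Let us now express the fact that no idler is detected. Whatever the readout, the detected modes have annihilation operators $z=M\xi$, and their commutation relations require $MJM^\dag=1$. Applying Eq.~(\ref{Qgauss}) to these modes amounts to restricting it to $X=M^\dag X_zM$ and $y=M^\dag y_z$. Then $XJX=M^\dag X_z^2M\ge0$ and $y^\dag Jy=y_z^\dag y_z\ge0$. Since $W_+^\dag XJXW_+=x^2-w^\dag w$, every readout satisfies
\begin{equation}\label{key}
w^\dag w\le x^2,\qquad y^\dag Jy\ge0 .
\end{equation}
All our bounds that are specific to undetected photons follow from Eq.~(\ref{key}). It says that the pair amplitude, which is sensed by $w$, cannot be observed without admitting at least as much of the thermal modes, which are weighted by $x$.

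By Eq.~(\ref{key}), subtracting $\lambda\tr[m(x^2-w^\dag w)]$ with $0\le\lambda\le1$ cannot increase the right-hand side of Eq.~(\ref{var}). Hence
\begin{equation}\label{Vlambda}
\tr XAXB\ge V_\lambda=\tr(xmxm)+(1-\lambda)\tr(mx^2)+\tr\big\{[1+(1+\lambda)m]\,w^\dag w\big\}.
\end{equation}
We now maximize $2\tr X\dot A-V_\lambda$ without constraint by completing squares. For the detected light this gives
\begin{equation}\label{Qbound}
Q_2\le\sum_{j,k}\frac{|\Delta_{jk}|^2}{m_jm_k+\frac12(1-\lambda)(m_j+m_k)}+4\sum_k\frac{(\epsilon^\dag\epsilon)_{kk}}{1+(1+\lambda)m_k},
\end{equation}
where terms with $\Delta_{jk}=0$ are omitted. The readout no longer appears on the right-hand side.

\subsection{Formation of an Image}\label{sec:formation}
\noindent We next look at specific arrangements, in which each pixel has its own modes. An unseeded crystal NL1 emits $n$ pairs per mode. The signal, and the idler behind the object, are
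\begin{equation}
a=\sqrt{n+1}\,a_1+\sqrt n\,b_1^\dag,\qquad
b^\dag=\T^*\big(\sqrt n\,a_1+\sqrt{n+1}\,b_1^\dag\big)+\sqrt\ell\,v^\dag .
\end{equation}
We compensate the phase at the working point, so that $\T=\sqrt\eta$ there. Equations~(\ref{AU}) and (\ref{response}) reduce to
\begin{equation}\label{single}
m=\ell n,\qquad \Delta=-2n\sqrt\eta\,\re\dot\T,\qquad |\epsilon|^2=n(n+1)|\dot\T|^2 .
\end{equation}

In the layout of Ref.~\cite{Lahiri} the detected modes are $z_1=a$ and $z_2=\sqrt{1+n_2}\,a_2+\sqrt{n_2}\,b^\dag$, where $n_2$ measures the gain of the second crystal. Their moment matrix is (cf.~\cite{WM,Kolobov})
\begin{equation}\label{mandel}
B_z=\begin{pmatrix}n&\sqrt{n_2n(n+1)}\,\T\\ \sqrt{n_2n(n+1)}\,\T^*&n_2(1+\eta n)\end{pmatrix}.
\end{equation}
For $n,n_2\ll1$, superposing $z_1$ and $z_2$ reproduces the counting rate of Ref.~\cite{Lahiri}. For a phase change, $\dot B_z$ is proportional to the Pauli matrix $\sigma_y$. So is the optimal $X$, because $A_z\sigma_yB_z+B_z\sigma_yA_z=(2\det B_z+\tr B_z)\sigma_y$ for real $B_z$. Equation~(\ref{Qgauss}) then gives the known shot-noise restriction of this layout \cite{Kranias,Oglialoro},
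\begin{equation}\label{mandelF}
F_P\le\frac{4n(n+1)}{1+(1+\ell)n+n/n_2}<4n .
\end{equation}

An unseeded SU(1,1) interferometer has a single detected mode, $z=c_1\tilde a+c_2\tilde b^\dag+(\text{vacuum modes})$. This mode is thermal, with occupation $\nu\ge m|c_1|^2+|c_2|^2$, and a phase change gives $|\dot\nu|\le2|c_1c_2\epsilon|$. For any second gain and any attenuation of the beams, therefore,
\begin{equation}\label{yurkeF}
F_P\le\frac{\dot\nu^2}{\nu(\nu+1)}\le\frac{|\epsilon|^2}{m}=\frac{n+1}{\ell}.
\end{equation}

Section~\ref{sec:object} suggests a better readout. Both beams first cross a crystal NL2 that is pumped in antiphase and produces
\begin{equation}\label{null}
\tilde a=\frac{\sqrt{n+1}\,a-\sqrt{\eta n}\,b^\dag}{\sqrt{1+m}},\qquad
\tilde b^\dag=\frac{\sqrt{n+1}\,b^\dag-\sqrt{\eta n}\,a}{\sqrt{1+m}} .
\end{equation}
This empties the idler at the working point. Such nulling is familiar from receivers that go on to count both beams \cite{nulling}. Here, instead, the idler alone enters a crystal NL3, which emits the signal $z_3=\sqrt{1+n_3}\,a_3+\sqrt{n_3}\,\tilde b^\dag$. The beams $\tilde a$ and $z_3$ meet on a balanced beam splitter with relative phase $\vartheta$, and both outputs fall on a camera of efficiency $\zeta$.

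To first order in $\delta\T$ one has $\langle\tilde a^\dag z_3\rangle=\sqrt{n_3n(n+1)}\,\delta\T^*$. The difference of the two images is thus
\begin{equation}\label{image}
\mathcal R^{(+)}-\mathcal R^{(-)}=2\zeta\sqrt{n_3n(n+1)}\;\re\big(e^{i\vartheta}\delta\T^*\big).
\end{equation}
At the working point the two beams are independent and thermal, so the variance of this difference is $2\zeta^2mn_3+\zeta(m+n_3)$. By Eq.~(\ref{FQ}), the choices $\vartheta=0$ and $\vartheta=\pi/2$ give, respectively,
\begin{equation}\label{threeF}
F_A,\ F_P\ \ge\ \frac{4n(n+1)}{2\ell n+(1+\ell n/n_3)/\zeta}.
\end{equation}

For large $n$ and $n_3$ this tends to $2n/\ell$, twice the limit (\ref{yurkeF}). As in other schemes with a strong final amplifier \cite{Manceau}, the detection efficiency then drops out. For example, with $\eta=0.9$ and $n=n_3=100$, Eq.~(\ref{threeF}) gives $F_P/n\ge19.1$ for $\zeta=1$ and $F_P/n\ge18.1$ for $\zeta=1/2$. Equations~(\ref{mandelF}) and (\ref{yurkeF}) allow at most $3.7$ and $10.1$, and shot noise corresponds to $4$.

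The crystals NL2 and NL3 can be merged. The discarded idler is
\begin{equation}
\sqrt{1+n_3}\,\tilde b^\dag+\sqrt{n_3}\,a_3=\sqrt{1+n'}\,b^\dag+\sqrt{n'}\,a',\qquad 1+n'=\frac{(1+n_3)(1+n)}{1+m},
\end{equation}
where $a'$ is a normalized superposition of $a$ and $a_3$. Two networks with the same idler output have the same signal outputs up to a passive transformation. One crystal between two beam splitters therefore suffices, and for large $n_3$ it must receive the fraction $\eta n/(n+1)$ of the first signal beam. This is the hybrid layout of Ref.~\cite{Gemmell}, analyzed in Ref.~\cite{Oglialoro} for equal gains, but operated with different gains and splitting ratios.

\subsection{Best Readout at a Given Gain}\label{sec:gain}
\noindent Let us keep the source NL1 and optimize over all readouts. Equations~(\ref{Qbound}) and (\ref{single}) bound the information per mode, even if many modes are read out jointly. In Appendix~1 we show that the bound can be approached. The supremum over all readouts is therefore exactly
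\begin{equation}\label{fixed}
F^{\max}=\min_{0\le\lambda\le1}\left[\frac{4\eta n^2(\re\dot\T)^2}{m(m+1-\lambda)}+\frac{4n(n+1)|\dot\T|^2}{1+(1+\lambda)m}\right],\qquad m=\ell n .
\end{equation}
The value of the bracket at $\lambda=0$ is the unconstrained maximum in Eq.~(\ref{Qgauss}), i.e., the information available when both beams are detected.

For the phase the minimum lies at $\lambda=1$, and
\begin{equation}\label{fixedP}
F_P^{\max}=\frac{4n(n+1)}{1+2\ell n},
\end{equation}
whereas detection of both beams gives $4n(n+1)/(1+\ell n)$. Equation~(\ref{threeF}) tends to this value for $\zeta=1$ and $n_3\to\infty$. The subtraction of two camera images in Eq.~(\ref{image}) is thus optimal at every gain of NL1.

For the amplitude the bracket is convex in $\lambda$ and equals $4n/\ell$ at $\lambda=0$. Its slope there has the sign of $\eta-n(n+1)\ell^2$. Hence the quantum limit $4n/\ell$ for absorption \cite{MonrasParis,Nair} can be approached without detecting the idler if and only if $n\le\eta/\ell$. For $n<\eta/\ell$ an SU(1,1) interferometer attains it. Indeed, let
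\begin{equation}\label{absorb}
z=\frac{a-\kappa b^\dag}{\sqrt{1-\kappa^2}},\qquad \kappa^2=\frac{n}{\eta(n+1)}<1 .
\end{equation}
This mode is thermal with $1+\nu=|\sqrt{n+1}-\kappa\sqrt n\,\T|^2/(1-\kappa^2)$, and $\nu=\kappa^2\ell/(1-\kappa^2)$ at the working point. Photon counting gives $F_A=\dot\nu^2/[\nu(\nu+1)]=4n/\ell$.

The loss of information in Eq.~(\ref{fixedP}) tends to a factor of two at high gain. This is the worst case even for thick or diffracting objects. Section~\ref{sec:object} remains valid when $t$ is any contraction on the idler modes and the source is any lossless network. Let the readout produce the modes $\tilde a$ and $\tilde b$, and let each $\tilde b$ enter its own crystal NL3. The signal outputs then give access to $\tilde a$ and to $\tilde b^\dag+\sqrt{c}\,a_3$, where $c=1+1/n_3$.

By Eqs.~(\ref{var}) and (\ref{slope}), the observable that is optimal when both beams are detected may be taken to have $W_-^\dag XW_-=0$. Replacing $\tilde b^\dag$ in it by $\tilde b^\dag+\sqrt c\,a_3$ leaves its response unchanged. It adds $c\tr(mw^\dag w)$ to the variance (\ref{var}) and $c\|W_-^\dag y\|^2$ to $y^\dag(A+B)y$. Each addition is at most $c$ times the original term. One and the same readout therefore gives, for every parameter of the object,
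\begin{equation}\label{half}
Q_{\rm signal}\ \ge\ \frac{Q_{\rm signal+idler}}{2+1/n_3}.
\end{equation}

\subsection{Image Precision}\label{sec:precision}
\noindent We now optimize over the source as well, at fixed illumination $N$. In Appendix~2 we evaluate Eq.~(\ref{Qbound}) for an arbitrary first network and include the seeds. For an arbitrary pattern of phase changes $\dot\phi_j$ of the pixels, the result is
\begin{equation}\label{pattern}
Q\le\sum_j4\eta_jN_j\,\dot\phi_j^2\,\max\Big\{1,\frac1{2\ell_j}\Big\}.
\end{equation}
A second restriction is the trade-off between phase and loss estimation \cite{Crowley,Bezerra}, which applies to every probe. Appendix~3 derives it in the form needed here. Every single-pass arrangement thus obeys, at every pixel,
\begin{subequations}\label{main}
\begin{align}
F_A+F_P&\le\frac{4N}{1-\eta},\label{main:a}\\
F_P&\le\frac{4N}{\min\{1,\,2(1-\eta)\}}.\label{main:b}
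\end{align}
\end{subequations}

There is no further restriction: \emph{every pair of nonnegative values $(F_A/N,F_P/N)$ that satisfies Eqs.~(\ref{main}) strictly is reached or exceeded for large $N$, at all pixels simultaneously.} Since $F_A$, $F_P$ and $N$ add over independent exposures, it is enough to approach the following corners of the region.

(i) The corner $(4/\ell,0)$ is attained by Eq.~(\ref{absorb}).

(ii) For $\eta\ge1/2$ the other corner is $(2/\ell,2/\ell)$. We split each of the beams $\tilde a$ and $z_3$ into halves, and superpose one pair with $\vartheta=0$ and the other with $\vartheta=\pi/2$. Equation~(\ref{threeF}) with $\zeta=1/2$ then holds for $F_A$ and $F_P$ at once. Both ratios tend to $2/\ell$ as $n,n_3\to\infty$.

(iii) For $\eta\le1/2$ the other corner is $(4\eta/\ell,4)$. We return to the original layout, Eq.~(\ref{mandel}), and apply the conversion of correlation into displacement of Ref.~\cite{Shi} to its two signal beams. Their state is a mixture of coherent states with circular Gaussian amplitudes of covariance $B_z$. Heterodyne detection of $z_2$ gives an outcome $\gamma$ of mean square $\sigma=1+(B_z)_{22}$. It leaves $z_1$ in a thermal state of occupation $m'=n-|(B_z)_{12}|^2/\sigma$, displaced by $(B_z)_{12}\gamma/\sigma$.

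We do this for $R$ modes, so that $N=Rn$. A passive interferometer, set according to the outcomes, gathers the whole displacement $(B_z)_{12}(\sum|\gamma|^2)^{1/2}/\sigma$ in one mode and leaves $R-1$ independent thermal modes. We measure the phase quadrature of the first mode and count the photons in the others. The conditional statistics alone give
\begin{equation}
F_P\ge\frac{4R\,n_2n(n+1)}{\sigma(1+2m')},\qquad
F_A\ge\frac{(R-1)\,(\partial m'/\partial|\T|)^2}{m'(1+m')} .
\end{equation}
For small $n$ one has $m'=n(1-g\eta)+O(n^2)$, with $g=n_2/(1+n_2)$. As $n\to0$, the two bounds divided by $N$ tend to $4g$ and $4\eta g^2(1-1/R)/(1-g\eta)$. Letting $n_2,R\to\infty$ gives the corner.

These arrangements treat the pixels independently. Moreover, complex conjugation of the networks and of the measurement preserves $F_A$ and $F_P$ and reverses the sign of the mixed amplitude--phase element of the Fisher matrix. Alternating between the two versions makes this matrix diagonal, so that the variances (\ref{CR}) are asymptotically attained together. The best variances for three imaging tasks, each optimized separately, are therefore
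\begin{equation}\label{variances}
\Var|\T|=\frac{1-\eta}{4N},\qquad
\Var\phi=\frac{\min\{1,2(1-\eta)\}}{4\eta N},\qquad
\langle|\delta\T|^2\rangle=\frac{1-\eta}{N}.
\end{equation}
The last value is the minimum of $1/F_A+1/F_P$ under Eq.~(\ref{main:a}). It occurs at $F_A=F_P=2N/\ell$, which Eq.~(\ref{main:b}) permits for every $\eta$. The first and last values are thus also the limits for arbitrary detected probes. The phase is different, since detected probes can approach $\Var\phi=(1-\eta)/(4\eta N)$.

\subsection{Repeated Passes}\label{sec:passes}
\noindent Let us finally allow the idler to cross the object $K$ times, with every crossing counted in $N$. Reference~\cite{Panda} considers repeated passes between two crystals. We instead place a crystal before each pass and one after the last, with all crystals sharing one signal and one idler mode. This adapts the chain interferometer of Koppell and Kasevich \cite{Koppell} to undetected photons.

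At low gain, let $\beta_k$ be the pair amplitude arriving at the $k$th pass. Then $\beta_{k+1}=\T\beta_k+g_{k+1}$, where the amplitudes $g_k$ added by the crystals can be chosen freely. The signal output is thermal. It contains the partners of the surviving idlers and those of the lost ones, so that, up to terms of fourth order in the gains,
\begin{equation}
\nu=|\beta_{K+1}|^2+\ell N,\qquad N=\sum_{k=1}^K|\beta_k|^2 .
\end{equation}
At the working point we choose $\beta_k=\beta\eta^{(K-k)/2}$ for $k\le K$ and $\beta_{K+1}=id$, with real $\beta$ and $d$. Then $N=\beta^2s$, where $s=(1-\eta^K)/\ell$. For $\dot\T=i$ all $\dot\beta_k$ are imaginary, so $\dot N=0$, while $\dot\beta_{K+1}=i\sum_k\eta^{(K-k)/2}\beta_k=i\beta s$. Photon counting gives, in the low-gain limit,
\begin{equation}
\frac{F_P}{N}=\frac{4(1-\eta^K)}{1-\eta}\,\frac{d^2}{d^2+\ell N}.
\end{equation}
This tends to $4/\ell$ for $N\ll d^2\ll1$ and large $K$. Equation~(\ref{main:a}) holds for any number of passes (Appendix~3), and its other corner is attained by Eq.~(\ref{absorb}). With repeated passes, the attainable region is therefore given by Eq.~(\ref{main:a}) alone.

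\section{Conclusion}\label{sec:conclusion}
\noindent We have determined how precisely the amplitude and phase of an object can be imaged by any parametric network whose idlers are discarded. The absorption image, and the complex image judged by its mean square error, can reach the unrestricted quantum limit. A single-pass phase image cannot. Its limit is shot noise for $\eta\le1/2$ and twice the unrestricted variance for $\eta\ge1/2$. Additional crystals, seeds, entanglement between pixels and collective measurements do not change this, because Eq.~(\ref{key}) follows from the commutation relations of the detected light.

The limits leave considerable room for improvement. In our normalization the balanced low-gain scheme of Ref.~\cite{Lahiri} has $F_A\le2N/\ell$ and $F_P\le2N$ \cite{Panda}. The optimum is larger by a factor of $2$ for the amplitude and by $\max\{2,1/\ell\}$ for the phase. In particular, the poor phase sensitivity found at high gain \cite{Oglialoro} is a property of the readouts considered there, and the readout of Section~\ref{sec:formation} removes it.

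The results are local and asymptotic, as is usual for Cram\'er--Rao bounds. The optimal arrangements require a preliminary estimate of the object, lossless optics, and gains and phases that can be set for each resolved pixel. The upper bounds need none of these assumptions. Equation~(\ref{main:b}) does rely on the form (\ref{network}) of the networks. It does not cover up-conversion of the idler, degenerate squeezers inside the networks, or an absorber located inside a crystal.

\section*{Appendix 1}
\noindent In this appendix we show that the value (\ref{fixed}) can be approached. We make $\epsilon$ real by a phase shift of $\tilde b$ and take real numbers $x$ and $w$. Equation~(\ref{Vlambda}) becomes $V_\lambda=V_0+\lambda m(w^2-x^2)$, with $V_0=(1+m)(mx^2+w^2)$. The response (\ref{slope}) is $D=x\Delta+2w\epsilon$.

The function $2D-V_\lambda$ is concave in $(x,w)$ and affine in $\lambda\in[0,1]$. By the minimax theorem, the right-hand side of Eq.~(\ref{fixed}) equals
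\begin{equation}
\max_{x,w}\big[2D-\max\{V_0,V_1\}\big].
\end{equation}
Since $D^2/V\ge2D-V$, it suffices to find signal observables with response $D$ and variance tending to $\max\{V_0,V_1\}$. By continuity we may assume $|w|\ne|x|$.

If $|w|<|x|$, then $z=(x\tilde a+w\tilde b^\dag)/\sqrt{x^2-w^2}$ is the signal output of a crystal. The observable $(x^2-w^2)z^\dag z/x$ has response $D$ and variance $V_0$.

If $|w|>|x|$, we take a vacuum signal mode $a_3$ and put
\begin{equation}
\xi'=\begin{pmatrix}\tilde a\\ \tilde b^\dag\end{pmatrix}+f a_3,\qquad
f=\sqrt{\frac{1+1/n_3}{w^2-x^2}}\begin{pmatrix}-x\\ w\end{pmatrix},\qquad
X=\begin{pmatrix}x&w\\ w&x\end{pmatrix}.
\end{equation}
The commutator matrix of $\xi'$ is $C=\mathrm{diag}(1,-1)+ff^\dag$. It is positive definite, because $C_{11}>0$ and $\det C=1/n_3$. Hence the components of $C^{-1/2}\xi'$ are two signal outputs of a network, and $\xi'^\dag X\xi'$ can be measured with a beam splitter and two photon counters.

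The mode $a_3$ adds $ff^\dag$ to $A=\mathrm{diag}(1+m,0)$ and leaves $B=\mathrm{diag}(m,1)$ and $D$ unchanged. The variance is therefore
\begin{equation}
V_0+f^\dag XBXf=V_0+(1+1/n_3)\,m\,(w^2-x^2),
\end{equation}
which tends to $V_1$ as $n_3\to\infty$.

\section*{Appendix 2}
\noindent In this appendix we prove Eq.~(\ref{pattern}). The index $i$ labels the modes that cross the object. We regard $\eta$, $\ell$ and $\Phi=\mathrm{diag}(\dot\phi_i)$ as diagonal matrices on these modes, so that $\dot t=-i\Phi t$ there. Let $S$ consist of the corresponding rows of $U_0$. Mode $i$ brings $n_i+|\alpha_i|^2$ photons to the object, where $n_i=(SS^\dag)_{ii}$ and $\alpha_i$ is its coherent amplitude.

We begin with the seeds. If $B_0$ is the matrix $B$ in front of the object, then $B=tB_0t^\dag+1-tt^\dag$. Equation~(\ref{key}) therefore gives
\begin{equation}
y^\dag(A+B)y=2y^\dag By+y^\dag Jy\ge2\sum_i\ell_i|y_i|^2 .
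\end{equation}
Only the components $\mu_i$ depend on the object, and $|\dot\mu_i|^2=\eta_i\Phi_i^2|\alpha_i|^2$. Equation~(\ref{Qgauss}) now yields
\begin{equation}\label{Q1}
Q_1\le\sum_i\frac{2\eta_i\Phi_i^2|\alpha_i|^2}{\ell_i}.
\end{equation}

We turn to $Q_2$. Since $m=S^\dag\ell S$, the polar decomposition reads $\ell^{1/2}S=\Omega\,m^{1/2}$, with a partial isometry $\Omega$. Put $E=\eta\Phi\ell^{-1}$ and $h=\Omega^\dag E\Omega$. Then
\begin{equation}
\Gamma=i\,m^{1/2}h\,m^{1/2},\qquad
U_0^\dag\dot t^\dag\dot t\,U_0=m^{1/2}\,\Omega^\dag E^2\ell\eta^{-1}\Omega\,m^{1/2},
\end{equation}
and Eqs.~(\ref{response}) become
\begin{subequations}
\begin{align}
|\Delta_{jk}|^2&=\frac{m_jm_k(m_j-m_k)^2}{(1+m_j)(1+m_k)}\,|h_{jk}|^2,\\
(\epsilon^\dag\epsilon)_{kk}&=m_k(1+m_k)\Big[\sum_j\frac{m_j|h_{jk}|^2}{1+m_j}+(\Omega^\dag E^2\ell\eta^{-1}\Omega)_{kk}\Big].
\end{align}
\end{subequations}
Let $u_k=m_k/(1+2m_k)$, so that $2u_k(1+m_k)=m_k+u_k$. We set $\lambda=1$ in Eq.~(\ref{Qbound}) and symmetrize in $j$ and $k$. This gives
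\begin{equation}\label{Q2a}
Q_2\le\sum_{j,k}c_{jk}|h_{jk}|^2+2\sum_k(m_k+u_k)(\Omega^\dag E^2\ell\eta^{-1}\Omega)_{kk},
\end{equation}
where
\begin{equation}
c_{jk}=\frac{(m_j-m_k)^2}{(1+m_j)(1+m_k)}+\frac{m_j(m_k+u_k)}{1+m_j}+\frac{m_k(m_j+u_j)}{1+m_k}.
\end{equation}
Clearing the denominators and using $2u_k(1+m_k)=m_k+u_k$ again, one obtains the identity
\begin{equation}\label{identity}
(m_j-u_j)+(m_k-u_k)-c_{jk}=\frac{(m_j-m_k)(u_j-u_k)}{(1+m_j)(1+m_k)} .
\end{equation}
Its right-hand side is nonnegative, because $u_k$ increases with $m_k$. The first sum in Eq.~(\ref{Q2a}) is thus at most $2\sum_k(m_k-u_k)(h^2)_{kk}$. Furthermore, $m_k\ge u_k$, and $h^2\le\Omega^\dag E^2\Omega$ because $\Omega\Omega^\dag\le1$. With $u=\mathrm{diag}(u_k)$, $\bar m=\Omega m\Omega^\dag$ and $\bar u=\Omega u\Omega^\dag$, it follows that
\begin{equation}
Q_2\le2\sum_iE_i^2\Big[(\bar m_{ii}-\bar u_{ii})+\frac{\ell_i}{\eta_i}(\bar m_{ii}+\bar u_{ii})\Big].
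\end{equation}
Now $\bar m=\ell^{1/2}SS^\dag\ell^{1/2}$, so that $0\le\bar u_{ii}\le\bar m_{ii}=\ell_in_i$. The bracket is affine in $\bar u_{ii}$. It is therefore at most the larger of its two end values, $\ell_in_i/\eta_i$ and $2\ell_i^2n_i/\eta_i$. Hence
\begin{equation}\label{Q2}
Q_2\le\sum_i4\eta_i\Phi_i^2\,n_i\max\Big\{\frac1{2\ell_i},1\Big\}.
\end{equation}

Adding Eqs.~(\ref{Q1}) and (\ref{Q2}) and summing over the modes of each pixel proves Eq.~(\ref{pattern}). The choice $\dot\phi=1/\sqrt\eta$ on one pixel gives Eq.~(\ref{main:b}). The bound is linear in the illumination. By convexity of the Fisher information it extends to randomly chosen seeds, including thermal ones. By the chain rule it extends to sequences of fresh exposures chosen according to earlier outcomes.

\section*{Appendix 3}
\noindent In this appendix we prove Eq.~(\ref{main:a}) for an arbitrary probe and any number of passes, by a purification argument of the type used in Ref.~\cite{Escher}. Each crossing of the pixel by one mode is the isometry
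\begin{equation}
\mathcal V\ket r=\sum_{k=0}^r\binom rk^{1/2}\T^{\,r-k}\,(1-\T\T^*)^{k/2}\ket{r-k}\ket k_{\rm lost}.
\end{equation}
We purify all other operations and call the final state $\ket\Psi$. An outcome has the probability $P=\bra\Psi\Pi\ket\Psi$, where $\Pi$ does not act on the lost modes.

Let us differentiate with respect to $\T$ at fixed $\T^*$. At each crossing, the ket acquires the factor $(r-k)/\T-\T^*k/(2\ell)$ and the bra the factor $-\T^*k/(2\ell)$. The number $k$ of lost photons commutes with $\Pi$ and with all later operations, so the second factor can be moved to the ket. Thus $\partial P/\partial\T=\bra\Psi\Pi\ket\chi$. Here $\ket\chi$ is a sum over crossings, and each term is $\ket\Psi$ with the operator
\begin{equation}
Z=\frac{\ell r-k}{\ell\,\T}
\end{equation}
inserted behind that crossing.

For given $r$, the number $k$ is binomial with mean $\ell r$ and variance $\eta\ell r$. Hence $\mathcal V^\dag Z\mathcal V=0$ and $\mathcal V^\dag Z^\dag Z\mathcal V=r/\ell$. The first relation, applied to the later of two crossings, shows that different terms of $\ket\chi$ are orthogonal. The second then gives $\langle\chi|\chi\rangle=N/\ell$. By the Cauchy--Schwarz inequality $|\partial P/\partial\T|^2\le P\bra\chi\Pi\ket\chi$, and summing over the outcomes we obtain
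\begin{equation}
F_A+F_P=4\sum\frac{|\partial P/\partial\T|^2}{P}\le4\langle\chi|\chi\rangle=\frac{4N}{\ell}.
\end{equation}

\end{document}
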